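\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\dA}{\dim_{\mathrm{A}}}

\begin{document}

\title{Doubling sets of differences and Euclidean embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
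Suppose that $X$ is a compact subset of a Banach space. If $X-X$ is doubling then $X$ is known to embed in a Euclidean space with at most a logarithmic loss, and Margaris and Robinson asked whether one can do better. We show that a bi-Lipschitz embedding need not exist. For every $k$, every infinite-dimensional Banach space contains a compact set $X$ such that $kX-kX$ has Assouad dimension at most $2k+1$ and yet $X$ embeds bi-Lipschitzly in no Euclidean space. In the other direction, we show that every abelian group with a doubling translation invariant metric does embed, with dimension and distortion depending only on the doubling constant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\BB$ is a real Banach space. We say that a metric space \emph{embeds} if it admits a bi-Lipschitz map into $\R^n$ for some finite $n$. A space that embeds must be \emph{doubling}: for some $K$, each ball is covered by $K$ balls of half the radius. We ask how far the additive structure of a set $X\subset\BB$ decides whether it embeds. A small example shows what is involved.

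Let $X$ consist of $0$ and the points $4^{-j}e_j$, where $(e_j)_j$ is the usual basis of $\ell_2$. Both $X$ and its set of differences $X-X$ are doubling. If $L:\ell_2\to\R^n$ is bounded and linear then $Le_j\to0$, so $L$ is not bi-Lipschitz on $X$. The difficulty here lies only with linearity, since $4^{-j}e_j\mapsto4^{-j}$ embeds $X$ in the line.

The set of differences is exactly what a linear map sees, and when that set is doubling, linear maps fail by very little. The following is due to Olson and Robinson \cite{OR}, and in this form to Robinson \cite{Rob14}; see \cite{Rob11} for its background in the theory of attractors.

\begin{theorem}[Almost bi-Lipschitz embeddings]\label{thm.or}
Suppose that $X\subset\BB$ is compact, $X-X$ is doubling and $\alpha>1$. Then there are $c>0$ and a bounded linear map $L:\BB\to\R^n$, injective on $X$, such that $|Lz|\geq c\|z\|\,|\log\|z\||^{-\alpha}$ for all $z\in X-X$ with $0<\|z\|\leq1/2$.
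\end{theorem}

Margaris and Robinson \cite{MR} end their paper with three problems arising from this theorem. The first two ask whether non-linear maps can achieve a logarithmic loss when only $X$ is doubling, and Fukano \cite{Fuk} has shown that they can. The third asks whether the hypothesis on $X-X$ gives something better than an almost bi-Lipschitz embedding. The example above suggests that it might give a bi-Lipschitz one.

That the doubling of $X$ itself is insufficient, even in Hilbert space, was shown recently by OpenAI \cite{OAI}, answering a question of Lang and Plaut \cite{LP}. The set of differences of that counterexample is not doubling (see \S\ref{sec.examples}). Our main result is that the stronger hypothesis is insufficient too, and that it remains so when imposed on any fixed iterated sumset. We write $kX$ for the set of sums of $k$ elements of $X$, and $\dA$ for Assouad dimension, which is finite exactly for doubling spaces.

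\begin{theorem}[Doubling differences do not give an embedding]\label{thm.main}
Suppose that $\BB$ is infinite-dimensional and $k\geq1$ is an integer. Then there is a compact set $X\subset\BB$ with $\dA(kX-kX)\leq2k+1$ which admits no bi-Lipschitz map into any $\R^n$.
\end{theorem}

In particular, there is a compact $X\subset\ell_2$ with $\dA(X-X)\leq3$ which does not embed. This settles the bi-Lipschitz form of the third problem. We do not determine the least loss that non-linear maps can achieve.

The sets $kX-kX$ increase to a subgroup of $\BB$, and for groups the situation is reversed.

\begin{theorem}[Doubling abelian groups embed]\label{thm.group}
For every $K$ there is a $C$ such that every abelian group with a $K$-doubling translation invariant metric admits a map into $\R^n$, with $n\leq C$, of bi-Lipschitz distortion at most $C$.
\end{theorem}

\begin{corollary}
Suppose that $X\subset\BB$ and the sets $kX-kX$, $k\geq1$, have a common doubling constant. Then $X$ embeds.
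\end{corollary}

The corollary follows because an increasing union of uniformly doubling sets is doubling, and here the union is a group containing a translate of $X$. By Theorem \ref{thm.main}, no finite collection of values of $k$ would be enough.

Commutativity cannot be dropped from Theorem \ref{thm.group}, since the Heisenberg group is doubling and does not embed \cite{Sem}. The closest earlier results we know concern snowflaked metrics (Assouad \cite{Ass}), flat tori and orbifolds (Eriksson-Bique \cite{EB}), and quasiarcs and quasiconformal trees (David, Eriksson-Bique and Vellis \cite{DEV}).

The proof of Theorem \ref{thm.main} owes its analytic mechanism to \cite{OAI}. From there we take the use of periodic strips at widely separated scales, with very different widths in different directions, and the idea of maximizing the columns of a derivative one after another so as to force small variance. Arguments by maximal stretch go back to Laakso \cite{Laa} and to \cite{LP}. Three further ingredients are needed to control sumsets. The finite obstruction is a graph having only one edge vector at each scale. Its vertices are given additively independent labels and joined by staircases of tubes. Finally, no sheet of the construction is allowed to pass unchanged through a scale, so the extremal argument of \cite{OAI} is unavailable, and we replace it by a nested pigeonhole argument along a prescribed run of scales.

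For Theorem \ref{thm.group} we split the scales into windows. In each window either short steps cannot travel efficiently, or a character detects a line which can be factored out, lowering the dimension by one. The character comes from Bogolio\`uboff's method, and the windows are combined by a variant of Assouad's summation.

Notation is fixed in \S\ref{sec.notation}, and \S\ref{sec.examples} has two examples which are not used later. In \S\ref{sec.covering} we collect covering and patching lemmas. Theorem \ref{thm.main} is proved in \S\S\ref{sec.graphs}--\ref{sec.proofmain} and Theorem \ref{thm.group}, independently, in \S\S\ref{sec.straight}--\ref{sec.proofgroup}. Some conjectures are offered in \S\ref{sec.conjectures}.

\section{Notation}\label{sec.notation}

Balls are closed and $|\cdot|$ is a Euclidean or Hilbert norm. A set is \emph{$u$-separated} if its distinct points are at distance at least $u$. The \emph{Assouad dimension} of a space is the infimum of those $d$ for which every ball of radius $R$ is covered by $O((R/r)^d)$ balls of radius $r$, uniformly in $0<r<R$. We use McShane's theorem that a real Lipschitz function on a subset of a pseudo-metric space extends with the same constant, and Rademacher's theorem that a Lipschitz map between finite-dimensional spaces is differentiable almost everywhere.

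A \emph{normed group} is an abelian group $G$ with a translation invariant metric. We write $\|x\|$ for the distance from $x$ to $0$, and $B(r)$ for the ball of radius $r$ about $0$. Subgroups, finite products, completions and quotients by closed subgroups of doubling normed groups are doubling, with controlled constants.

A \emph{window} is an interval $[a,b]$ with $0<a\leq b$. It is \emph{$C$-good} for $G$ if there is a $C$-Lipschitz map $F:G\to\R^n$, with $n\leq C$ and $\sup|F|\leq Cb$, such that
\begin{equation*}
|F(x)-F(x')|\geq\|x-x'\|\quad\text{whenever } a\leq\|x-x'\|\leq b.
\end{equation*}
Taking direct sums shows that a window which is the union of two $C$-good windows is $2C$-good.

\section{Two examples}\label{sec.examples}

\begin{example}[Coloured strips]
In \cite{OAI}, the horizontal and vertical strips of a plane are coloured at scale $r_j$ with $N_j$ colours, where $(N_j)_j$ is unbounded. A point lying in a strip of colour $i$ may stay where it is or be displaced by $r_je_{j,i}$, the vectors $e_{j,i}$ being orthonormal. Each point sees few colours, so the resulting set is doubling. Its set of differences, however, contains $r_je_{j,i}$ for all $i\leq N_j$. Two features are responsible: the undisplaced plane is present, and every colour crosses every other. We shall have to give up both.
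\end{example}

\begin{example}[Oscillating metrics]
Suppose that $\omega:[0,\infty)\to[0,\infty)$ is concave and increasing, with $\omega(0)=0$ and $\omega(4t)\geq2\omega(t)$. Then $\omega(|x-y|)$ is a doubling invariant metric on $\R$. It may behave like a multiple of $|x-y|$ on some long ranges of scales and like a multiple of $|x-y|^{1/2}$ on others, and then Assouad's theorem does not apply to it. Products of such lines, and their quotients by closed subgroups, give groups in which the linear directions change from one range of scales to the next.
\end{example}

\section{Covering and patching lemmas}\label{sec.covering}

The first lemma says that a sum of finite sets living at widely separated scales has few relevant summands at any one resolution.

\begin{lemma}\label{lem.scales}
Suppose that $Y_1,Y_2,\dots$ are finite subsets of a Banach space, each with at least two points. Let $\rho_j$ be the largest norm of a point of $Y_j$ and $\sigma_j$ the least distance between two of its points. Suppose that the ratios $\eta_j:=\rho_{j+1}/\sigma_j$ are at most $1/8$ and tend to $0$. Given $0<r<R$, call $j$ \emph{coarse} if $\sigma_j>4R$, \emph{fine} if it is not coarse and $\rho_j\leq r/2$, and \emph{active} otherwise. Then
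\begin{enumerate}
\item two sums $\sum_jy_j$ and $\sum_jy_j'$, with $y_j,y_j'\in Y_j$, which are within $2R$ of each other have $y_j=y_j'$ for all coarse $j$;
\item the sum of $\rho_j$ over the fine $j$ is at most $r$;
\item for every $\epsilon>0$ there are at most $\epsilon\log(R/r)+O_\epsilon(1)$ active indices, uniformly in $r$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma_j\leq2\rho_j$ we have $\rho_{j+1}\leq2\eta_j\rho_j\leq\rho_j/4$ and $\sigma_{j+1}\leq\sigma_j/4$. This gives (2), and shows that the coarse indices form an initial segment. It also gives $\sum_{i>j}\rho_i\leq\sigma_j/6$, so two sums which first differ at $j$ are at least $2\sigma_j/3$ apart. This proves (1). If $j_1<j_2$ are active then
\begin{equation*}
r/2<\rho_{j_2}\leq4R\prod_{j_1\leq j<j_2}2\eta_j,
\end{equation*}
and (3) follows because $\eta_j\to0$.
\end{proof}

The second lemma is the colouring argument of Assouad \cite{Ass}.

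\begin{lemma}\label{lem.patch}
Suppose that $G$ is a $K$-doubling normed group.
\begin{enumerate}
\item Suppose that $f:B(3b)\to\R^n$ is $C$-Lipschitz, $n\leq C$, and $|f(x)-f(x')|\geq\|x-x'\|$ whenever $x,x'\in B(2b)$ and $a\leq\|x-x'\|\leq b$. Then $[a,b]$ is $O_{K,C}(1)$-good.
\item If $b\leq Aa$ then $[a,b]$ is $O_{K,A}(1)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $f(0)=0$. Put $g(x):=\min\{1,3-\|x\|/b\}f(x)$ on $B(3b)$ and $g:=0$ elsewhere. Then $g$ is $4C$-Lipschitz, is bounded by $3Cb$, and equals $f$ on $B(2b)$. Colour a maximal $b$-separated subset of $G$ with $O_K(1)$ colours, so that points of the same colour are more than $6b$ apart. For each colour form the sum of $g(\cdot-p)$ over the points $p$ of that colour. The summands have disjoint supports, so the sum is $8C$-Lipschitz. If $\|x-x'\|\leq b$, choose $p$ within $b$ of $x$. The sum for the colour of $p$ then takes the values $f(x-p)$ and $f(x'-p)$ at $x$ and $x'$. The direct sum over the colours is the required map.

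For (2), apply (1) to $f(x):=(2\|x-p\|)_p$, where $p$ ranges over a maximal $a/4$-separated subset of $B(2b)$.
\end{proof}

\section{Lacunary graphs}\label{sec.graphs}

Until the end of \S\ref{sec.proofmain} we fix $k$ and put $m:=2k+1$. Passing to an equivalent norm, we may write $\BB=\R^m\oplus E$ with $E$ infinite-dimensional and
\begin{equation*}
\|(x,h)\|=\max\{|x_1|,\dots,|x_m|,\|h\|\}.
\end{equation*}
We call $h$ the \emph{height} of $(x,h)$. The obstruction to embedding will come from the following finite graphs.

\begin{proposition}\label{prop.graph}
Suppose that $N\geq2$ is an integer. Then there are finite sets $V\subset E$ and $Z\subset(V-V)\setminus\{0\}$ such that
\begin{enumerate}
\item the norms of distinct elements of $Z$ differ by a factor of at least $N$;
\item no map $W:V\to\R^N$ satisfies
\begin{equation}\label{eqn.faithful}
\|z\|/N\leq|W(p')-W(p)|\leq N\|z\|\quad\text{whenever } z=p'-p\in Z.
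\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_0\subset E$ have a basis $e_1,\dots,e_{N+1}$. Write $\Lambda$ for the integer span of this basis and $\Lambda'$ for the group $\bigcup_a2^{-a}\Lambda$. List the non-zero elements of $\Lambda$ as $u_1,u_2,\dots$, each occurring infinitely often. Put $z_j:=2^{-a_j}u_j$, where the integers $a_j$ increase so fast that $\|z_{j+1}\|\leq\|z_j\|/N$. Let $V_J$ be finite sets containing $0$ and increasing to $\Lambda'$, and put $Z_J:=\{z_1,\dots,z_J\}\cap(V_J-V_J)$.

Suppose that every pair $(V_J,Z_J)$ has a map $W_J$ satisfying (\ref{eqn.faithful}), and arrange that $W_J(0)=0$. The sequence $(z_j)_j$ contains $2^{-a}e_i$ for arbitrarily large $a$. Hence any $g,g'\in\Lambda'$ are joined by a path with steps $\pm z_j$ and total length $\sum_i|g_i-g_i'|\|e_i\|$. It follows that a subsequence of $(W_J)_J$ converges pointwise to a Lipschitz map $W$ on $\Lambda'$. Extending $W$ to $E_0$ by continuity, we have
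\begin{equation*}
|W(g+z_j)-W(g)|\geq\|z_j\|/N\quad\text{for all } g\in E_0\text{ and all } j.
\end{equation*}
Let $A$ be the derivative of $W$ at a point of differentiability. Then $|Au|\geq\|u\|/N$ for all $u\in\Lambda$, and so for all $u\in E_0$. This is impossible since $\dim E_0>N$.
\end{proof}

For each $N\geq8k$ we fix such a pair $(V,Z)$; note that $Z$ is non-empty. After a dilation we may assume that
\begin{equation}\label{eqn.normalize}
\|z\|\geq7mN\text{ for all } z\in Z,\quad\text{and } kV-kV\text{ is $1$-separated.}
\end{equation}
Put $\Delta:=\max_{p\in V}\|p\|$ and $Z_0:=Z\cup\{0\}$. An \emph{arc} is a pair $(p,p')\in V^2$ with $p'-p\in Z_0$; in particular every $(p,p)$ is an arc.

Label the elements of $V$ bijectively by the integers $\lambda(p)\in\{8km^j:0\leq j<|V|\}$, and put $P:=16km^{|V|}$.

\begin{lemma}\label{lem.labels}
Suppose that two integers of the form $\sum_{a=1}^k(\lambda(p_a)-\lambda(p_a'))$, with $p_a,p_a'\in V$, are at distance less than $8k$ modulo $P$. Then the corresponding vectors $\sum_{a=1}^k(p_a-p_a')$ are equal.
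\end{lemma}

\begin{proof}
The difference of the two integers is $8k\sum_jc_jm^j$, where $c_j$ is the net multiplicity of the vertex labelled $8km^j$, so that $|c_j|\leq m-1$. It has modulus less than $P/2$ and is a multiple of $8k$, so it is $0$. This forces every $c_j$ to vanish.
\end{proof}

\section{A tree of cubes and its sumsets}\label{sec.tree}

An \emph{$N$-type} is a tuple $(n_0,n_1,\dots,n_m)$ of positive integers such that
\begin{equation*}
n_1\geq\dots\geq n_m\geq4kN\Delta\quad\text{and}\quad Pn_j\mid n_0\text{ for } 1\leq j\leq m.
\end{equation*}
Given a type, the \emph{block} indexed by $\beta\in\Z^m$ is the box $\prod_j[\beta_jn_j,(\beta_j+1)n_j]$. A \emph{cell} is a translate of $\prod_j[0,Pn_j]$ by an element of $\prod_jPn_j\Z$. For an arc $(p,p')$ and $1\leq i\leq m$, the \emph{tube} $T_i(p,p')$ is the union of the blocks with
\begin{equation*}
\beta_j\equiv\lambda(p')\text{ for } j<i\quad\text{and}\quad\beta_j\equiv\lambda(p)\text{ for } j>i\pmod P.
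\end{equation*}
There is no condition on $\beta_i$. In each cell, the $m$ tubes of an arc contain a staircase from the block $(\lambda(p),\dots,\lambda(p))$ to the block $(\lambda(p'),\dots,\lambda(p'))$.

A \emph{schedule} assigns to each level $\ell\geq1$ an \emph{index} $N_\ell\geq8k$ and an $N_\ell$-type, with $N_\ell\to\infty$. When a single level is under discussion, the symbols $V,Z,\Delta,\lambda,P,n_j$ refer to that level. Put $s_0:=1$ and $s_\ell:=s_{\ell-1}/n_0$.

A \emph{node} of level $\ell$ is a pair $(Q,h)$, where $Q$ is a closed cube of the grid $s_\ell\Z^m$ and $h\in E$, obtained by the following rule. The only node of level $0$ is $([0,1]^m,0)$. The \emph{children} of a node $(Q,h)$ of level $\ell-1$ are the pairs
\begin{equation*}
(Q',h+s_\ell p)\quad\text{with}\quad Q'\subset Q\cap s_\ell T_i(p,p')
\end{equation*}
for some $i$ and some arc $(p,p')$, where $Q'$ is a cube of the grid $s_\ell\Z^m$. Every node has at least one child and only finitely many. The cube $Q$ is a union of cells dilated by $s_\ell$, and from now on blocks, cells and tubes are understood to be so dilated.

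Since $\Delta s_\ell\leq s_{\ell-1}/8$, each infinite branch $(Q_\ell,h_\ell)_\ell$ converges to a point $(x,h)\in\BB$, with $x\in\bigcap_\ell Q_\ell$ and $h=\lim_\ell h_\ell$. Let $X$ be the set of these limits. It is a continuous image of the space of branches, so it is compact, and
\begin{equation}\label{eqn.near}
\text{if $(Q,h)$ has level $\ell$ then every point of $Q\times\{h\}$ is within $s_\ell$ of $X$.}
\end{equation}

\begin{proposition}\label{prop.growth}
For every schedule we have $\dA(kX-kX)\leq m$.
\end{proposition}

\begin{proof}
Fix a representation of each point of $kX-kX$ by $2k$ branches. The point then has the form $(u,\sum_\ell s_\ell w_\ell)$, with $w_\ell\in kV-kV$ at level $\ell$. The first step is to see that $u$ nearly determines $w_\ell$.

\begin{claim}
Suppose that $U\subset\R^m$ is a cube of side at most $s_\ell n_m$. Then, as the point varies subject to $u\in U$, the vector $w_\ell$ lies in a union of at most $m$ translates of $kZ_0-kZ_0$.
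\end{claim}

At level $\ell$ each of the $2k$ branches lies in a tube. Since $m>2k$, some coordinate $j$ is not the direction of any of these tubes. If $(x,h)$ is the limit of a branch lying in $T_i(p,p')$ with $i\neq j$, then
\begin{equation*}
x_j/(s_\ell n_j)\in\lambda(\tilde p)+[0,1]+P\Z
\end{equation*}
for some $\tilde p\in\{p,p'\}\subset p+Z_0$. Thus $u_j/(s_\ell n_j)$ is within $k$, modulo $P$, of an integer $\sum_a(\lambda(\tilde p_a)-\lambda(\tilde p_a'))$, and $w_\ell\in\sum_a(\tilde p_a-\tilde p_a')+kZ_0-kZ_0$. For two points with $u\in U$ and the same $j$, these integers are within $2k+1$ of each other modulo $P$. By Lemma \ref{lem.labels} the two translates coincide. There are $m$ choices of $j$, and the claim is proved.

List the vectors $s_\ell z$, over all levels $\ell$ and all $z\in Z$ at that level, as $y_1,y_2,\dots$ in decreasing order of norm. If $y_{j+1}$ comes from level $\ell$ then $\|y_{j+1}\|\leq\|y_j\|/N_\ell$. Within a level this is Proposition \ref{prop.graph}, and between levels it follows from (\ref{eqn.normalize}) and $2\Delta s_\ell\leq s_{\ell-1}/N_\ell$. So Lemma \ref{lem.scales} applies to the sets $\{cy_j:c\in\Z,\ |c|\leq k\}$, each of which has $m$ elements. It shows that their sum $S$ has Assouad dimension $0$.

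The lemma also applies to the sets $Y_\ell:=s_\ell(kV-kV)$, since for these $\sigma_\ell\geq s_\ell$ and $\rho_\ell\leq2k\Delta s_\ell\leq s_{\ell-1}/N_\ell$. Fix $0<r<R$ and $\epsilon>0$, and consider the points of $kX-kX$ in a ball of radius $R$. They all have the same $w_\ell$ at each coarse level, and the fine levels contribute at most $r$ to their heights. Cut the range of $u$ into at most $(3R/r)^m$ cubes of side $r$. At an active level we have $r<2\rho_\ell\leq s_\ell n_m$, so the claim applies to each of these cubes.

Let $I$ be the number of active levels. Over each cube, the heights lie within $r$ of a union of at most $m^I$ translates of $S$, and $m^I=O_\epsilon((R/r)^\epsilon)$ by Lemma \ref{lem.scales}. The relevant part of each translate lies in a ball of radius $2R$, so it is covered by $O_\epsilon((R/r)^\epsilon)$ balls of radius $r$. Altogether we have used $O_\epsilon((R/r)^{m+2\epsilon})$ balls of radius $2r$.
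\end{proof}

\section{Flat nodes}\label{sec.flat}

Suppose that $F$ is a $1$-Lipschitz map from $\BB$ to a real Hilbert space. For a node $q=(Q,h)$ and $1\leq i\leq m$, take the mean of $F(\cdot,h)$ over the upper face of $Q$ in direction $i$, subtract its mean over the lower face, and divide by the side of $Q$. Call the result $D_i(q)$, and note that $|D_i(q)|\leq1$.

Given $q$ and an arc $(p,p')$ of the next level, we write $\E_j$ for the average over the children $(Q',h+s_\ell p)$ of $q$ with $Q'\subset T_j(p,p')$. Let $\mathcal{A}$ be the number of arcs of that level and put $\kappa:=1/(mP\mathcal{A})$. We say that $q$ is \emph{$i$-flat} if
\begin{equation*}
\E_i|D_i-D_i(q)|\leq\kappa/n_i\quad\text{for every arc},
\end{equation*}
and \emph{flat} if it is $i$-flat for all $i$. A suitable run of levels forces a flat node to appear.

\begin{proposition}\label{prop.flat}
For every $N\geq8k$ there is a finite sequence of $N$-types with the following property. If a schedule has consecutive levels of index $N$ with these types, then for every $F$ as above there is a flat node whose children lie at one of these levels.
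\end{proposition}

We need to know how much of the derivative is inherited by the children.

\begin{lemma}\label{lem.means}
For every node $q$, every arc of the next level and all $1\leq i<j\leq m$,
\begin{align}
|\E_iD_i-D_i(q)|&\leq2Pn_1/n_0,\label{eqn.along}\\
|\E_jD_i-D_i(q)|&\leq2Pn_{i+1}/n_i+P\,\E_i|D_i-D_i(q)|,\label{eqn.across}
\end{align}
and (\ref{eqn.along}) also holds for $i=m$.
\end{lemma}

\begin{proof}
Write $q=(Q,h)$, and let $s$ be the side of a child. The sum defining $\E_iD_i$ telescopes along rows in direction $i$. So $\E_iD_i$ is given by the same formula as $D_i(q)$, except that the height is $h+sp$ and each face of $Q$ is replaced by its intersection with the tube. This intersection has the same measure in every cell meeting the face. We can therefore couple a uniform point of the intersection with a uniform point of the face so that they lie in the same cell. Including heights, the two points are within $\max\{Pn_1s,\Delta s\}=Pn_1s$ of each other. Since $Q$ has side $n_0s$, we get (\ref{eqn.along}).

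For (\ref{eqn.across}), let $T'$ be the union of the blocks of $T_i(p,p')$ with $\beta_i\equiv\lambda(p')$, and write $\E'$ for the average over the corresponding children. They form a proportion $1/P$ of those in $T_i(p,p')$, so
\begin{equation*}
|\E'D_i-D_i(q)|\leq P\,\E_i|D_i-D_i(q)|.
\end{equation*}
The sets $T'$ and $T_j(p,p')$ impose the same conditions on the first $i$ coordinates, and their children have the same height. Telescoping across each block, both $\E'D_i$ and $\E_jD_i$ are averages of difference quotients of $F$ over segments of length $n_is$ in direction $i$. We can couple the segments so that they agree in the first $i$ coordinates and lie in the same cell. They are then within $Pn_{i+1}s$ of each other, whence $|\E'D_i-\E_jD_i|\leq2Pn_{i+1}/n_i$.
\end{proof}

Proposition \ref{prop.flat} is proved one direction at a time. An \emph{$i$-tail} is a tuple of integers $n_i\geq\dots\geq n_m\geq4kN\Delta$, the $(m+1)$-tail being empty. The functions $\pi_t$ below are penalties, which record how far a node is from extremal in the directions already treated.

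\begin{claim}
Suppose that $1\leq i\leq m+1$, that $\tau_1,\dots,\tau_T$ are $i$-tails and that $\delta\in(0,1)$. Then there is a finite sequence of $N$-types with the following property. Whenever consecutive levels of index $N$ have these types, and for every $F$, we can find among them levels $\ell+1,\dots,\ell+T$, and functions $\pi_t\geq0$ on the nodes of level $\ell+t$ for $0\leq t\leq T$, such that
\begin{enumerate}
\item for $1\leq t\leq T$, the type of level $\ell+t$ ends in $\tau_t$ and has $2Pn_1/n_0\leq\delta$;
\item each $\pi_t$ vanishes somewhere;
\item if $1\leq t\leq T$ and $q$ is a node of level $\ell+t-1$ with $\pi_{t-1}(q)\leq2$, then $q$ is $j$-flat for all $j<i$, and $\E_j\pi_t\leq\delta$ for all $j\geq i$ and all arcs.
\end{enumerate}
\end{claim}

\begin{proof}
For $i=1$, complete each tail with a large admissible $n_0$ and take $\pi_t:=0$. Now assume the claim for some $i\leq m$, and let $(i+1)$-tails $\tau_1,\dots,\tau_T$ and $\delta$ be given.

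We extend each $\tau_t$ to an $i$-tail $\tau_t'$, and choose numbers $\epsilon_t$ and $\omega_t$, working backwards from $\omega_T:=1$. Given $\omega_t$, choose the new entry $n_i$ of $\tau_t'$ so large that $4P\omega_tn_{i+1}/n_i\leq\delta/2$. (If $i=m$, any admissible $n_m$ will do.) Next choose $\epsilon_t\in(0,\delta)$ so small that
\begin{equation}\label{eqn.choice}
\sqrt{5\epsilon_t}\leq\kappa/n_i\quad\text{and}\quad\omega_t(3\epsilon_t+2P\sqrt{5\epsilon_t})\leq\delta/2,
\end{equation}
and put $\omega_{t-1}:=2/\epsilon_t$. Let $\epsilon:=\min_t\epsilon_t$, take an integer $R>2/\epsilon$, and put $\delta':=\min\{\epsilon,1/(3RT)\}$. Our sequence of types is the one given by the inductive hypothesis for $\delta'$ and the list $\tau_1',\dots,\tau_T'$ repeated $R$ times. It does not depend on $F$.

Given $F$, we obtain levels $\ell+t$ and functions $\pi_t$ for $0\leq t\leq RT$. Put
\begin{equation*}
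M_t:=\max\{|D_i(q)|^2-\pi_t(q):q\text{ has level }\ell+t\}.
\end{equation*}
By (2) we have $0\leq M_t\leq1$. Suppose that $q$ has level $\ell+t-1$ and $\pi_{t-1}(q)\leq2$, and write $a:=D_i(q)$. By (3), $\E_i|D_i|^2\leq M_t+\delta'$. By (1) and (\ref{eqn.along}), $|\E_iD_i-a|\leq\delta'$. Hence, for every arc,
\begin{equation}\label{eqn.variance}
\E_i|D_i-a|^2=\E_i|D_i|^2-|a|^2-2\langle\E_iD_i-a,a\rangle\leq M_t-|a|^2+3\delta'.
\end{equation}

A node $q$ attaining $M_{t-1}$ has $\pi_{t-1}(q)\leq1$ and $|a|^2\geq M_{t-1}$. So (\ref{eqn.variance}) gives $M_t-M_{t-1}\geq-3\delta'\geq-1/(RT)$. The negative increments of $(M_t)_t$ therefore total at least $-1$, and the positive ones total at most $2$. Fewer than $R$ increments can exceed $\epsilon$, so in one of the $R$ repetitions none does. Restrict to that repetition, renumber it by $0\leq t\leq T$, and define
\begin{equation*}
\wt\pi_t:=\omega_t(M_t-|D_i|^2+\pi_t).
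\end{equation*}
These functions are non-negative, and (1) and (2) hold for them.

It remains to check (3). Suppose that $\wt\pi_{t-1}(q)\leq2$, which is to say that $M_{t-1}-|a|^2+\pi_{t-1}(q)\leq\epsilon_t$. Then $\pi_{t-1}(q)\leq2$, so $q$ is $j$-flat for $j<i$. Moreover,
\begin{equation*}
M_t-|a|^2\leq M_{t-1}+\epsilon-|a|^2\leq2\epsilon_t.
\end{equation*}
By (\ref{eqn.variance}) and the Cauchy--Schwarz inequality, $\E_i|D_i-a|\leq\sqrt{5\epsilon_t}$ for every arc, so $q$ is $i$-flat by (\ref{eqn.choice}). Finally, for $j>i$, (\ref{eqn.across}) gives
\begin{equation*}
\E_j|D_i|^2\geq|a|^2-2|\E_jD_i-a|\geq|a|^2-4Pn_{i+1}/n_i-2P\sqrt{5\epsilon_t}.
\end{equation*}
Since $\E_j\pi_t\leq\delta'\leq\epsilon_t$, we conclude that
\begin{equation*}
\E_j\wt\pi_t\leq\omega_t\bigl(3\epsilon_t+4Pn_{i+1}/n_i+2P\sqrt{5\epsilon_t}\bigr)\leq\delta.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.flat}]
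Apply the claim with $i=m+1$, $T=1$ and $\delta=1/2$. Any node at which $\pi_0$ vanishes is flat.
\end{proof}

\section{The proof of the main theorem}\label{sec.proofmain}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Form a schedule by concatenating the sequences of Proposition \ref{prop.flat} for $N=8k,8k+1,\dots$, and let $X$ be the resulting compact set. By Proposition \ref{prop.growth}, $\dA(kX-kX)\leq2k+1$.

Suppose that $X$ has a bi-Lipschitz map into $\R^n$. Extending each coordinate and rescaling, we get a $1$-Lipschitz map $F:\BB\to\R^n$ and some $c\in(0,1]$ with $|F(y)-F(y')|\geq c\|y-y'\|$ for all $y,y'\in X$. Take $N\geq\max\{8k,n,2/c\}$ and regard $\R^n$ as a subspace of $\R^N$. There is a flat node $q=(Q,h)$ whose children lie at a level of index $N$. Let $s$ be their side, and let $A$ be the linear map $x\mapsto\sum_ix_iD_i(q)$.

Choose a cell in $Q$ uniformly at random. Independently, choose a uniform position $\xi\in\prod_j\{0,\dots,n_j-1\}$ for a cube of side $s$ within a block. For each arc $(p,p')$ and each $i$, consider the row of $Pn_i$ cubes of $T_i(p,p')$ which crosses the chosen cell in direction $i$ and has position $\xi_j$ in every direction $j\neq i$. A uniform cube of this row is a uniform cube of $T_i(p,p')\cap Q$. By flatness, the sum of $|D_i-D_i(q)|$ over the row, at height $h+sp$, has expectation at most $P\kappa=1/(m\mathcal{A})$. There are $m\mathcal{A}$ rows, so we may fix the cell and $\xi$ in such a way that every one of these sums is at most $1$.

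For $p\in V$, let $Q_p$ be the cube at position $\xi$ in the block $(\lambda(p),\dots,\lambda(p))$ of the chosen cell, and let $x_p$ be its lowest corner. Define
\begin{equation*}
W(p):=s^{-1}\bigl(F(x_p,h+sp)-Ax_p\bigr).
\end{equation*}

Suppose that $z=p'-p\in Z$. Travel from $x_p$ to $x_{p'}$ by changing the coordinates in the order $1,\dots,m$. The $i$th leg runs along an edge of the $i$th row of the arc $(p,p')$. The value of $F$ at a corner of a face is within $s$ of its mean over that face. So the increment of $F(\cdot,h+sp)$ along the leg is within $2s$ of $\pm s\sum D_i$, the sum being over the cubes traversed and the sign being that of the direction of travel. It follows that $F(\cdot,h+sp)-A$ changes by at most $3s$ on each leg. Hence
\begin{equation}\label{eqn.transport}
\bigl|W(p')-W(p)-s^{-1}\bigl(F(x_{p'},h+sp')-F(x_{p'},h+sp)\bigr)\bigr|\leq3m.
\end{equation}

The pair $(Q_{p'},h+sp)$ is a child of $q$, coming from $T_m(p,p')$, and so is $(Q_{p'},h+sp')$, coming from $T_m(p',p')$. By (\ref{eqn.near}), both points at which $F$ is evaluated in (\ref{eqn.transport}) are within $s$ of $X$. They are at distance $s\|z\|$ from each other, so
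\begin{equation*}
(c\|z\|-4)s\leq|F(x_{p'},h+sp')-F(x_{p'},h+sp)|\leq s\|z\|.
\end{equation*}
Since $c\geq2/N$ and $\|z\|\geq7mN$, we obtain
\begin{equation*}
\|z\|/N\leq c\|z\|-7m\leq|W(p')-W(p)|\leq\|z\|+3m\leq N\|z\|.
\end{equation*}
Thus $W$ satisfies (\ref{eqn.faithful}), contrary to Proposition \ref{prop.graph}.
\end{proof}

\section{Straight windows in normed groups}\label{sec.straight}

We turn to Theorem \ref{thm.group}. For an integer $d\geq-1$, a normed group $G$ is \emph{$(K,d)$-homogeneous} on $[a,b]$ if it is $K$-doubling and, whenever $a\leq u\leq R\leq b$, every $u$-separated subset of $B(R)$ has at most $K(R/u)^d$ elements. If $d\geq0$, doubling allows us to enlarge the window by a bounded factor at each end, at the cost of increasing $K$.

A window $[\rho,r]$ is \emph{straight} if there are $x_1,\dots,x_n\in G$ with
\begin{equation*}
\max_i\|x_i\|\leq\rho,\qquad\sum_i\|x_i\|\leq4r\qquad\text{and}\qquad\Bigl\|\sum_ix_i\Bigr\|>r.
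\end{equation*}
In such a window one dimension can be split off.

\begin{proposition}\label{prop.straight}
Suppose that $d\geq0$, and that $G$ is complete and $(K,d)$-homogeneous on a straight window $[\rho,r]$. Then there is a complete normed group $H$, which is $(O_{K,d}(1),d-1)$-homogeneous on $[\rho,r]$, such that if this window is $C$-good for $H$ then it is $O_{K,C}(1)$-good for $G$.
\end{proposition}

The line is detected by a character. The next lemma is an instance of Bogolio\`uboff's method \cite{Bog}. For the passage from volume growth to the large spectrum in locally compact groups, see Sanders \cite[\S\S6--7]{San}, who builds on work of Schoen and of Green and Ruzsa.

\begin{lemma}\label{lem.character}
Suppose that $G$ is complete and $K$-doubling, and that $\|z\|>r>0$. Then there is a character $\gamma$ of $G$ with $|\Arg\gamma(z)|\geq1$ and $|\Arg\gamma(x)|\leq128K^2\|x\|/r$ for all $x\in G$.
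\end{lemma}

\begin{proof}
Balls in $G$ are compact, so $G$ has a Haar measure $\mu$, and $\mu(B(2u))\leq K\mu(B(u))$ for all $u>0$. Put $u:=r/4$ and $\phi(x):=\max\{u-\|x\|,0\}$. Then $\wh\phi$ is real and
\begin{equation*}
\|\phi\|_1\geq\frac{u\mu(B(u))}{2K}\geq\frac{u\mu(B(2u))}{2K^2}.
\end{equation*}
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation*}
I:=\int\wh\phi^4=\|\phi\ast\phi\|_2^2\geq\frac{\|\phi\|_1^4}{\mu(B(2u))}\geq\frac{u\|\phi\|_1^3}{2K^2}.
\end{equation*}
Let $\Gamma$ be the set of characters at which $|\wh\phi|\geq\|\phi\|_1/(4K)$. The integral of $\wh\phi^4$ off $\Gamma$ is at most $\|\phi\|_1^2\|\phi\|_2^2/(16K^2)$, and this is at most $I/8$ because $\|\phi\|_2^2\leq u\|\phi\|_1$.

The fourfold convolution of $\phi$ is supported in $B(r)$, so $\int\wh\phi(\gamma)^4\operatorname{Re}\gamma(z)\,d\gamma=0$ by Fourier inversion. If $\operatorname{Re}\gamma(z)>1/2$ throughout $\Gamma$, this integral would be at least $7I/16-I/8>0$. Hence some $\gamma\in\Gamma$ has $|\Arg\gamma(z)|\geq\pi/3$. For this $\gamma$ and any $x$,
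\begin{equation*}
|\gamma(x)-1|\,|\wh\phi(\gamma)|\leq\|\phi(\cdot-x)-\phi\|_1\leq2\|x\|\mu(B(u)).
\end{equation*}
So $|\gamma(x)-1|\leq64K^2\|x\|/r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.straight}]
Let $x_1,\dots,x_n$ witness straightness, and apply the lemma to $z:=\sum_ix_i$. Put $\theta:=r\Arg\gamma$ and $L:=128K^2$, so that $|\theta(x)|\leq L\|x\|$ for all $x$. Since $\sum_i|\theta(x_i)|\geq|\theta(z)|\geq r$, some $y$ among the $x_i$ has
\begin{equation*}
0<\|y\|\leq\rho\quad\text{and}\quad|\theta(y)|\geq\|y\|/4.
\end{equation*}
Let $\wt G$ be the closed subgroup $\{(x,t):\gamma(x)=e^{it/r}\}$ of $G\times\R$, with the maximum norm. For $x\in G$ write $\tilde x:=(x,\theta(x))\in\wt G$. Then
\begin{equation}\label{eqn.line}
|j\theta(y)|\leq\|j\tilde y\|\leq4|j\theta(y)|\quad\text{for all } j\in\Z.
\end{equation}
Thus $\Z\tilde y$ is discrete. The group $H:=\wt G/\Z\tilde y$, with the quotient norm, is complete and $O_K(1)$-doubling, and the infimum defining its norm is attained.

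We first check homogeneity. Suppose that $\rho\leq u\leq R\leq r$, and take a $u$-separated set of $M$ points in the $R$-ball of $H$. Lift them to points $g_1,\dots,g_M$ in the $R$-ball of $\wt G$. Since $|\theta(y)|\leq Lu$, some multiple $w$ of $\tilde y$ has second coordinate between $u$ and $(L+1)u$. By (\ref{eqn.line}), the points $g_i+jw$ with $0\leq j\leq R/u$ form a $u$-separated set, of size at least $MR/u$, in the ball of radius $(4L+5)R$.

Split this set into $O_K(1)$ pieces, in each of which the second coordinate varies by at most $r$. Two points $(x,t)$ and $(x',t')$ of one piece have $t-t'=\theta(x-x')$, so their distance is at most $L\|x-x'\|$. Each piece therefore projects injectively onto a $u/L$-separated subset of $B((4L+5)R)$ in $G$, and so has $O_{K,d}((R/u)^d)$ elements. Hence $M=O_{K,d}((R/u)^{d-1})$.

Now suppose that $\Phi$ witnesses that $[\rho,r]$ is $C$-good for $H$, and put $b:=r/(6L)$. On $B(3b)$ we have $|\theta|\leq r/2$. So if $x,x'\in B(3b)$ and $v:=x-x'$, then $\tilde x-\tilde x'=\tilde v$. It follows that
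\begin{equation*}
f(x):=9\bigl(\theta(x),\Phi(\tilde x+\Z\tilde y)\bigr)
\end{equation*}
is $O_{K,C}(1)$-Lipschitz on $B(3b)$.

Suppose further that $9\rho\leq\|v\|\leq b$, and let $\eta$ be the norm of $\tilde v+\Z\tilde y$ in $H$, so that $\eta\leq L\|v\|\leq r$. Choose $j$ with $\|\tilde v-j\tilde y\|=\eta$. Then $|j\theta(y)|\leq|\theta(v)|+\eta$, and (\ref{eqn.line}) gives $\|v\|\leq4|\theta(v)|+5\eta$. So either $|\theta(v)|\geq\|v\|/9$, or else $\eta\geq\|v\|/9\geq\rho$. In both cases $|f(x)-f(x')|\geq\|v\|$. If $9\rho\leq b$, then $[9\rho,b]$ is good by Lemma \ref{lem.patch}(1). Whatever remains of $[\rho,r]$ is covered by at most two windows of bounded ratio, and these are good by Lemma \ref{lem.patch}(2).
\end{proof}

\section{The proof of the theorem for groups}\label{sec.proofgroup}

Windows which are not straight can be concatenated without accumulating any loss.

\begin{proposition}\label{prop.glue}
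Suppose that $G$ is a normed group and $r_0,\dots,r_J$ are positive, with $r_{j+1}\leq r_j/2$. Suppose that every window $[r_{j+1},r_j]$ is $C$-good, and that none with $j\leq J-2$ is straight. Then $[r_J,r_0]$ is $O_C(1)$-good.
\end{proposition}

\begin{proof}
Let $e(x)$ be the largest $j\leq J-1$ with $\|x\|\leq r_j$, or $0$ if there is none. For $0\leq i\leq J-1$ define a pseudo-norm, which is at most $\|\cdot\|$, by
\begin{equation*}
\|x\|_i:=\inf\Bigl\{\sum_l3^{-\max\{e(x_l)-i,0\}}\|x_l\|:x=\sum_lx_l\Bigr\}.
\end{equation*}
We claim that
\begin{equation}\label{eqn.chain}
\|x\|\leq\|x\|_i+2r_i.
\end{equation}
Given a decomposition of $x$, let $L_j$ be the total norm of the terms with $e(x_l)=j$ for $j>i$, and let $L_i$ be the total norm of the rest. We merge terms from the bottom up, starting with those counted by $L_{J-1}$. Suppose that $j>i$ and we have a collection of terms of norm at most $r_j$ and total norm $T_j$. Group them into bunches of total norm at most $4r_{j-1}$, all but one having total norm at least $3r_{j-1}$. As $[r_j,r_{j-1}]$ is not straight, the sum of each bunch has norm at most $r_{j-1}$. Replace each bunch by its sum and adjoin the terms counted by $L_{j-1}$. The new collection has total norm
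\begin{equation*}
T_{j-1}\leq L_{j-1}+T_j/3+r_{j-1}.
\end{equation*}
In the end $\|x\|\leq T_i\leq\sum_{j\geq i}3^{i-j}(L_j+r_j)$, which proves (\ref{eqn.chain}).

Let $F_j$ witness that $[r_{j+1},r_j]$ is $C$-good; we may assume that all the $F_j$ have the same target. Let $p\geq1$ be an integer, large in terms of $C$. If $j+p\geq J$, put $F_j':=F_j$. Otherwise restrict $F_j$ to a maximal $4r_{j+p}$-separated set. By (\ref{eqn.chain}), the restriction is $2C$-Lipschitz for $\|\cdot\|_{j+p}$. Extend its coordinates by McShane's theorem and truncate them to $[-Cr_j,Cr_j]$. This gives a map $F_j'$ which is $2C^2$-Lipschitz for $\|\cdot\|_{j+p}$ and is bounded by $C^2r_j$. For $p$ large enough,
\begin{equation*}
\sup|F_j'-F_j|\leq4(C+2C^2)r_{j+p}\leq r_{j+1}/4.
\end{equation*}
So in either case $|F_j'(x)-F_j'(x')|\geq\|x-x'\|/2$ whenever $r_{j+1}\leq\|x-x'\|\leq r_j$.

Write $v:=x-x'$ and $e:=e(v)$. If $j\leq e$ then
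\begin{equation*}
|F_j'(x)-F_j'(x')|\leq2C^23^{-\max\{e-j-p,0\}}\|v\|.
\end{equation*}
If $j>e$ then $\|v\|>r_{e+1}\geq2^{j-e-1}r_j$, and the same difference is at most $2C^2r_j$. Thus, for some $C'=O_C(1)$ and all $j$,
\begin{equation*}
|F_j'(x)-F_j'(x')|\leq C'2^{-|j-e|}\|v\|.
\end{equation*}
Choose an integer $M=O_C(1)$ with $2C'\sum_{l\geq1}2^{-lM}\leq1/4$. For each residue class modulo $M$, form the sum of the maps $4F_j'$ with $j$ in that class, and let $F$ be the direct sum of these $M$ maps. It is $O_C(1)$-Lipschitz and is bounded by $O_C(r_0)$. If $r_J\leq\|v\|\leq r_0$, then the class of $e$ alone gives $|F(x)-F(x')|\geq4(1/2-1/4)\|v\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.group}]
We show by induction on $d\geq-1$ that if a complete normed group is $(K,d)$-homogeneous on $[a,b]$, then $[a,b]$ is $O_{K,d}(1)$-good. If $d=-1$, then taking $u=a$ and $R=b$ shows that $b\leq Ka$, and Lemma \ref{lem.patch}(2) applies. It also applies if $a=b$.

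Suppose that $d\geq0$ and $a<b$. Put $r_0:=b$. While $r_j>a$, let $r_{j+1}$ be the largest of $r_j/2,r_j/4,\dots$ for which either $r_{j+1}\leq a$ or $[r_{j+1},r_j]$ is not straight. The process stops at some $r_J\leq a$, and $r_J>a/2$. No window $[r_{j+1},r_j]$ with $j\leq J-2$ is straight. For each $j$, either $r_{j+1}=r_j/2$, or $[2r_{j+1},r_j]$ is a straight window contained in $[a,b]$. In the latter case that window is $O_{K,d}(1)$-good, by Proposition \ref{prop.straight} and the inductive hypothesis. With Lemma \ref{lem.patch}(2), it follows that every $[r_{j+1},r_j]$ is $O_{K,d}(1)$-good. Proposition \ref{prop.glue} completes the induction.

Finally, let $G$ be as in the theorem. We may assume that it is complete. It is $(K^2,\lceil\log_2K\rceil)$-homogeneous on every window, so all the windows $[1/n,n]$ are $O_K(1)$-good. Translate the corresponding maps so that they vanish at $0$, and give them a common target. By the Arzel\`a--Ascoli theorem a subsequence converges pointwise, and the limit is the required embedding.
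\end{proof}

\section{Some concluding conjectures}\label{sec.conjectures}

The set in Theorem \ref{thm.main} depends on $k$, because the labelling uses $2k+1$ base directions. We expect that this dependence can be removed.

\begin{conjecture}
There is a compact set $X\subset\ell_2$ which does not embed, although $kX-kX$ is doubling for every $k$.
\end{conjecture}

Our construction also relies on having long, nearly straight paths in two independent directions at the same scale, and these force $X-X$ to have dimension at least $2$.

\begin{conjecture}
Suppose that $X\subset\BB$ is compact and $\dA(X-X)<2$. Then $X$ embeds.
\end{conjecture}

The bounds in Theorem \ref{thm.group} deteriorate rapidly at each step of the induction. The example of $\ell_\infty^n$ shows that neither the dimension nor the distortion can be smaller than a power of $\log K$, and we know of nothing worse.

\begin{conjecture}
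In Theorem \ref{thm.group} one may take $C=(\log2K)^{O(1)}$.
\end{conjecture}

\end{document}
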